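# A short proof of the classification of sign conjugacy classes of the symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A partition of $n$ is a *sign partition* if every irreducible character of $S_n$ takes the value $0$, $1$ or $-1$ on the class of that cycle type. Olsson conjectured a classification of sign partitions, and Morotti proved it by a long case analysis. We give a short proof in which both directions follow from one criterion. It uses only standard character theory, with no computer calculations or inspection of character tables.

## 1. Introduction

Write $\chi^\lambda(\rho)$ for the value of the irreducible character labelled by $\lambda$ on the cycle type $\rho$. Write $|\rho|$ for the size of $\rho$ and $k_j(\rho)$ for its number of parts equal to $j$. The notation $(m,\alpha)$ means the partition with first part $m$ followed by the parts of $\alpha$.

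Let $\mathcal E$ consist of the partitions
$$(1,1),\qquad (3,2,1,1),\qquad (5,3,2,1),$$
$$(a,a-1,\beta)\quad\text{with }\beta\in\{(1),(2,1),(3,1)\}\text{ and }a>|\beta|.$$
Let $\mathrm{Sign}$ be the set of partitions $(\gamma_1,\dots,\gamma_\ell)$ such that, for some $0\le q\le \ell$, we have $\gamma_i>\gamma_{i+1}+\dots+\gamma_\ell$ for all $i\le q$, and $(\gamma_{q+1},\dots,\gamma_\ell)$ is empty or lies in $\mathcal E$. Thus $(m,\alpha)\in\mathrm{Sign}$ if and only if either $(m,\alpha)\in\mathcal E$, or $m>|\alpha|$ and $\alpha\in\mathrm{Sign}$.

**Theorem (Morotti).** *A partition is a sign partition if and only if it belongs to $\mathrm{Sign}$.*

### Previous work

Olsson [6] conjectured the theorem. He proved that a sign partition has no repeated parts, except that $1$ may occur twice. He also proved that, for $m>|\alpha|$, the partition $(m,\alpha)$ is a sign partition if and only if $\alpha$ is.

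Morotti's proof [4], the only one I know of, builds on these results. For necessity, it constructs a character with a value outside $\{0,\pm1\}$ for each possible first failure of the defining conditions of $\mathrm{Sign}$. This takes fourteen separate theorems in one range of parameters. In the other range it takes eleven families of characters and a check of more than a hundred small cases. For sufficiency, it treats the three infinite families separately and consults the character tables of $S_7$, $S_{10}$, $S_{11}$ and $S_{13}$. Her later work on alternating groups [5] reuses this case analysis.

### What is new

The contribution of this paper is the proof, which has two new ingredients.

1. **Deleting a part** (Lemma 1(b)). Deleting a part $j$ from a sign partition of $n$ leaves a sign partition whenever $n-j<j^2$. This makes a direct induction possible.
2. **An exact criterion** (Proposition 2). It decides whether $(m,t,\beta)$ is a sign partition from the character values on $\beta$. It covers every nontrivial step of the induction, in both directions, except for the single partition $(5,4,3,2,1)$.

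No result of [4], [5] or [6] is assumed. What we need from Olsson's results is reproved in Lemma 1.

## 2. Standard tools

We use the usual bead description of rim hooks, which we call simply hooks; see [2, §2.7]. A partition $\kappa$ has *beads* at the integers $\kappa_i-i$ for $i\ge1$, and *gaps* at all other integers. A move $u\to v$ is *legal* if $u$ is a bead and $v$ is a gap. We denote its result by $\kappa[u\to v]$. Its *sign* is $(-1)^b$, where $b$ is the number of beads strictly between $u$ and $v$. Adding a $j$-hook is a legal move $u\to u+j$, and removing one is a legal move $u\to u-j$.

We need three familiar facts.

**(B1)** The product of the signs of a sequence of moves is the sign of the permutation by which it reorders the beads. Indeed, jumping over $b$ beads changes their order by a $(b+1)$-cycle.

**(B2)** Distinct additions of $j$-hooks to $\kappa$ involve disjoint pairs of positions, so they can be performed together. The same holds for removals. In particular, $\kappa$ has at most $|\kappa|/j$ removable $j$-hooks.

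**(B3)** If $\kappa$ has $w$ removable $j$-hooks, then it has $j+w$ addable ones (cf. [1]). Indeed, each residue class modulo $j$, read in increasing order, begins with beads and ends with gaps. So it changes from bead to gap once more often than from gap to bead.

Let $\varepsilon(\lambda/\kappa)$ be the sign of the move if $\lambda$ is obtained from $\kappa$ by adding a hook, and $0$ otherwise. The Murnaghan–Nakayama rule [2, 2.4.7] states that
$$\chi^\lambda(\sigma\cup j)=\sum_{\kappa\,\vdash\,|\sigma|}\varepsilon(\lambda/\kappa)\,\chi^\kappa(\sigma),\tag{MN}$$
where $\sigma\cup j$ is $\sigma$ with an extra part $j$.

For partitions $\kappa,\rho$ with $j=|\rho|-|\kappa|\geq 1$, define a finitely supported function on $\mathbb Z$ by
$$f_{\kappa,\rho}(u)=\begin{cases}\varepsilon(\lambda/\kappa)\,\chi^\lambda(\rho)&\text{if $u\to u+j$ is legal on $\kappa$, with result $\lambda$},\\ 0&\text{otherwise.}\end{cases}$$
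The well-known adjoint form of (MN) (cf. [3, I.5, Example 3] and [7]) is
$$\sum_{u\in\mathbb Z}f_{\kappa,\rho}(u)=j\,k_j(\rho)\,\chi^\kappa(\rho\setminus j).\tag{1}$$
Here $\rho\setminus j$ is $\rho$ with one part $j$ deleted, and the right side is $0$ if there is no such part.

To prove (1), let $z_\sigma=\prod_i i^{k_i(\sigma)}k_i(\sigma)!$ be the centralizer order. By (MN) and row orthogonality,
$$\varepsilon(\lambda/\kappa)=\sum_{\sigma\,\vdash\,|\kappa|} z_\sigma^{-1}\chi^\lambda(\sigma\cup j)\chi^\kappa(\sigma).$$
Multiply by $\chi^\lambda(\rho)$ and sum over $\lambda\vdash|\rho|$. Column orthogonality leaves only the term $\sigma=\rho\setminus j$, and $z_\rho/z_{\rho\setminus j}=jk_j(\rho)$.

Finally, we use two classical formulas for $\rho\vdash n$:
$$\sum_{i=0}^{n-1}(-x)^i\chi^{(n-i,1^i)}(\rho)=\frac{\prod_i(1-x^{\rho_i})}{1-x},\tag{2}$$
$$\chi^{(n-2,2)}(\rho)=\tfrac12k_1(\rho)\bigl(k_1(\rho)-3\bigr)+k_2(\rho)\qquad(n\ge4).\tag{3}$$
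The first holds because $\chi^{(n-i,1^i)}$ is the character of the $i$th exterior power of the standard representation. The second is the number of fixed $2$-subsets minus the number of fixed points.

## 3. Deleting and adding a part

Parts (a) and (c) of the next lemma are due to Olsson [6, Theorem 7 and Proposition 2]. His longer proof of (a) uses the vanishing case of (1), also with a one-row $\kappa$.

**Lemma 1.** *Let $\gamma$ be a sign partition of $n$.*

*(a) No part of $\gamma$ is repeated, except that $1$ may occur twice. Consequently, the parts smaller than any given $j\geq 2$ sum to at most $\binom j2+1$.*

*(b) If $j$ is a part of $\gamma$ and $n-j<j^2$, then $\gamma\setminus j$ is a sign partition.*

*(c) If $m>n$, then $(m,\gamma)$ is a sign partition.*

*Proof.* Let $j$ be a part of $\gamma$, and let $\kappa\vdash n-j$ have $w$ removable $j$-hooks. By (1) and (B3),
$$j\,k_j(\gamma)\,\bigl|\chi^\kappa(\gamma\setminus j)\bigr|\le j+w.$$
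Taking $\kappa=(n-j)$, for which $w\le1$, gives $jk_j(\gamma)\le j+1$. This proves (a).

If $n-j<j^2$, then $w<j$ for every $\kappa$ by (B2). So the integer $\chi^\kappa(\gamma\setminus j)$ has absolute value less than $2$. This proves (b).

In (c), a partition of $m+n<2m$ has at most one removable $m$-hook, so (MN) has at most one nonzero term. ∎

Call a function on $\mathbb Z$ a *$t$-string* if it is $\pm1$ times the indicator function of a finite arithmetic progression with difference $t$. The progression may be empty or have just one term.

**Proposition 2.** *Let $\alpha=(t,\beta)$ be a sign partition, and suppose that*
$$t<m\qquad\text{and}\qquad|\beta|<m\le t+|\beta|.$$
*Put $s=m-t$ and $r=|\beta|-s$. Then $\gamma=(m,t,\beta)$ is a sign partition if and only if $f_{\kappa,\beta}$ is a $t$-string for every $\kappa\vdash r$.*

*Proof.* For $\kappa\vdash r$, write $f=f_{\kappa,\beta}$ and $g=f_{\kappa,\alpha}$. Thus $f$ records additions of $s$-hooks to $\kappa$, and $g$ records additions of $m$-hooks. The values of $g$ lie in $\{0,\pm1\}$.

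*Step 1: $\gamma$ is a sign partition if and only if, for every $\kappa\vdash r$, the function $g$ takes no nonzero value twice.*

Since $|\gamma|<3m$, a partition $\mu\vdash|\gamma|$ has at most two removable $m$-hooks. If it has at most one, then $\chi^\mu(\gamma)\in\{0,\pm1\}$ by (MN). (This reduction is also used in [4, Lemma 4.1].)

By (B2), the partitions $\mu$ with two removable $m$-hooks are exactly those obtained from some $\kappa\vdash r$ by two distinct moves $u\to u+m$ and $v\to v+m$, both legal on $\kappa$. By (B1), the two orders of performing these moves have the same total sign. Hence (MN) gives
$$\chi^\mu(\gamma)=\pm\bigl(g(u)+g(v)\bigr),$$
and the claim follows.

*Step 2: for every $u\in\mathbb Z$,*
$$g(u)=f(u)-f(u+t).\tag{4}$$

Since $r<t$, the partition $\kappa$ has no removable $t$-hook. In other words, if $v$ is a gap of $\kappa$, then so is $v+t$.

If $u$ is a gap, then so is $u+t$, and all three terms of (4) vanish. If $u+m$ is a bead, then so is $u+s$, and again all three vanish.

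Otherwise put $\lambda=\kappa[u\to u+m]$, and expand $g(u)=\varepsilon(\lambda/\kappa)\chi^\lambda(t,\beta)$ by removing a $t$-hook from $\lambda$. As $\kappa$ has no removable $t$-hook, the removal must move the new bead at $u+m$ or fill the new gap at $u$.

- The removal $u+m\to u+s$ is legal on $\lambda$ exactly when $u\to u+s$ is legal on $\kappa$. The addition and removal together have the same effect as this single move. By (B1), the contribution is $f(u)$.
- The removal $u+t\to u$ is legal on $\lambda$ exactly when $u+t\to u+m$ is legal on $\kappa$. The addition and removal together give the same partition as this single move, but with two beads interchanged. By (B1), the contribution is $-f(u+t)$.

This proves (4).

*Step 3: conclusion.* Consider a residue class modulo $t$ on which $f$ is not identically zero. By (4), on this class $g$ is not identically zero and has sum zero, so it takes both values $1$ and $-1$. Therefore $g$ repeats no nonzero value exactly when either $f=0$, or $f$ is supported on one class and changes value exactly twice along it. The changes are $\pm1$, so this says that $f$ is a $t$-string. ∎

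## 4. Every member of Sign is a sign partition

We use induction on the number of parts. The empty partition and $(1,1)$ are sign partitions. By Lemma 1(c), it suffices to treat $\gamma=(m,t,\beta)\in\mathcal E\setminus\{(1,1)\}$.

In each case $(t,\beta)\in\mathrm{Sign}$. Indeed, either $t>|\beta|$ and $\beta\in\{(1),(2,1),(3,1)\}\subset\mathrm{Sign}$, or $(t,\beta)$ is one of $(1,1)$, $(2,1,1)$, $(3,2,1)$, $(4,3,1)$, all of which lie in $\mathcal E$. So $(t,\beta)$ is a sign partition by induction. The inequalities of Proposition 2 also hold in each case.

Suppose that $\gamma=(a,a-1,\beta)$ belongs to one of the three families, so that $s=1$. By (2) and (3), the partitions $\nu$ with $\chi^\nu(\beta)\neq0$ are as follows, and the values are $\pm1$.

| $\beta$ | $\nu$ |
|---|---|
| $(1)$ | $(1)$ |
| $(2,1)$ | $(3),\ (1^3)$ |
| $(3,1)$ | $(4),\ (2,2),\ (1^4)$ |

No two partitions $\nu$ in the same row arise by adding a box to the same $\kappa$. So each $f_{\kappa,\beta}$ is nonzero at no more than one point, and is a $t$-string.

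Suppose that $\gamma$ is $(3,2,1,1)$ or $(5,3,2,1)$. Then $t\in\{2,3\}$, $\beta=(t-1,1)$, $s=t-1$ and $\kappa=(1)$. The only additions of $s$-hooks to $\kappa$ start at $0$ and at $-t$, and they give $(t)$ and $(1^t)$. We have
$$f_{\kappa,\beta}(0)=1,\qquad f_{\kappa,\beta}(-t)=(-1)^{t-2}\chi^{(1^t)}(t-1,1)=1.$$
This is again a $t$-string.

In every case $\gamma$ is a sign partition by Proposition 2. ∎

## 5. Every sign partition belongs to Sign

Again we use induction on the number of parts. Let $\gamma=(m,\alpha)$ be a nonempty sign partition. If $m=1$, then $\gamma$ is $(1)$ or $(1,1)$ by Lemma 1(a), so assume $m\ge2$.

By Lemma 1(a), all parts of $\alpha$ are smaller than $m$, and $|\alpha|\le\binom m2+1<m^2$. By Lemma 1(b), $\alpha$ is a sign partition, so $\alpha\in\mathrm{Sign}$. If $m>|\alpha|$, we are done. We may therefore write
$$\gamma=(m,t,\beta),\qquad t<m\le t+|\beta|.$$

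### The criterion applies

We claim that $|\beta|<m$. Suppose instead that $|\beta|\ge m$. Then $t\ge3$, because Lemma 1(a) gives $|\beta|\le t$ when $t\le2$. So all parts of $\beta$ are smaller than $t$, and
$$|\gamma|-t=m+|\beta|\le2|\beta|\le t^2-t+2<t^2.$$
By Lemma 1(b) and induction, $(m,\beta)\in\mathrm{Sign}$. Since $m\le|\beta|$, it lies in $\mathcal E$. Its first two parts differ by at least $2$, so it is $(5,3,2,1)$, and $\gamma=(5,4,3,2,1)$.

We exclude this partition with the same character as in [4]. Two applications of (MN), followed by (2), give
$$\begin{aligned}\chi^{(4,4,4,3)}(5,4,3,2,1)&=\bigl(-\chi^{(4,4,2)}+\chi^{(4,3,2,1)}-\chi^{(3,3,2,2)}\bigr)(4,3,2,1)\\&=\bigl(\chi^{(4,1,1)}-\chi^{(3,1,1,1)}\bigr)(3,2,1)=-2.\end{aligned}$$
This contradiction proves the claim.

Put $s=m-t$ and $r=|\beta|-s$. By Proposition 2, $f_{\kappa,\beta}$ is a $t$-string for every $\kappa\vdash r$.

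### The string of the one-row partition

Let $f=f_{(r),\beta}$. The beads of $(r)$ are at $r-1$ and at $-2,-3,\dots$, also when $r=0$. Moving the first bead gives the trivial character, so $f(r-1)=1$. Hence $f$ is the indicator function of a progression
$$r-1,\quad r-1-t,\quad\dots$$
with some number $L\ge1$ of terms. By (1),
$$L=s\,k_s(\beta).$$
In particular $s$ is a part of $\beta$, so $s\le t$.

All gaps of $(r)$ are at least $-1$. So every term of the progression after the first lies in $\{-s-1,\dots,-2\}$. These $s\le t$ consecutive integers contain at most one term. Thus $L\le2$.

### The case $L=1$

Here $s=1$ and $\beta=(\delta,1)$, where $\delta\vdash r$ has distinct parts, all greater than $1$. For every $\kappa\vdash r$, equation (1) reads
$$\sum_u f_{\kappa,\beta}(u)=\chi^\kappa(\delta).$$
There is no cancellation in the sum of a string. Therefore:

$(*)$ *If $\chi^\kappa(\delta)=0$, then $\chi^\nu(\beta)=0$ for every $\nu$ obtained by adding a box to $\kappa$.*

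Suppose that $\delta$ has at least two parts, and let $d<r$ be the smallest. Then $\prod_i(1-x^{\delta_i})\equiv1-x^d\pmod{x^{d+1}}$. By (2),
$$\chi^{(r-d,1^d)}(\delta)=0,\qquad\chi^{(r-d+1,1^d)}(\beta)=\pm1,$$
contrary to $(*)$.

Suppose that $\delta=(d)$ with $d\ge4$. By (3),
$$\chi^{(d-2,2)}(\delta)=0,\qquad\chi^{(d-1,2)}(\beta)=-1,$$
again contrary to $(*)$.

So $\beta$ is $(1)$, $(2,1)$ or $(3,1)$. Since $m>|\beta|$, we have $\gamma=(m,m-1,\beta)\in\mathcal E$.

### The case $L=2$

Here $sk_s(\beta)=2$ and $f(r-1-t)=1$. The inequality $r-1-t\ge-s-1$ says that $t\le|\beta|$. Since $\alpha=(t,\beta)\in\mathrm{Sign}$, it follows that $\alpha\in\mathcal E$. Also $|\beta|<m=t+s\le t+2$, so $|\beta|$ is $t$ or $t+1$.

If $|\beta|=t+1$, then $s=2$ and $r=t-1$, and the list $\mathcal E$ shows that $\beta$ is $(2,1,1)$ or $(3,2,1)$. In both cases (3) gives
$$f(r-1-t)=f(-2)=\chi^{(r,2)}(\beta)=0,$$
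a contradiction.

So $|\beta|=t$, and the list $\mathcal E$ shows that $\beta$ is $(1)$ or $(t-1,1)$. The equation $sk_s(\beta)=2$ leaves only $s=1$ with $\beta=(1,1)$, and $s=2$ with $\beta=(2,1)$. Thus $\gamma$ is $(3,2,1,1)$ or $(5,3,2,1)$, and both lie in $\mathcal E$.

This completes the proof of the theorem. ∎

## References

[1] C. Bessenrodt, *On hooks of Young diagrams*, Ann. Comb. **2** (1998), 103–110.

[2] G. James and A. Kerber, *The Representation Theory of the Symmetric Group*, Encyclopedia of Mathematics and its Applications 16, Addison-Wesley, 1981.

[3] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[4] L. Morotti, *Sign conjugacy classes of the symmetric groups*, Electron. J. Combin. **22**(3) (2015), P3.12; arXiv:1412.4990.

[5] L. Morotti, *Sign conjugacy classes of the alternating groups*, arXiv:1504.05146.

[6] J. B. Olsson, *Sign conjugacy classes in symmetric groups*, J. Algebra **322** (2009), 2793–2800; arXiv:0812.5082.

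[7] A. Regev, *The Murnaghan–Nakayama rule and some virtual $S_n$ characters*, arXiv:1306.3655.
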